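\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Ga}{G_{\mathrm{aff}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable transitivity of amenable Lie group extensions]{Stable transitivity of amenable Lie group extensions of hyperbolic sets}
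\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group extension, hyperbolic set, stable transitivity, subsemigroup of a Lie group}

\begin{abstract}
We study skew products over a hyperbolic basic set whose fibre is a connected Lie group $G$.
Melbourne, Ni\c{t}ic\u{a} and T\"or\"ok (2005) conjectured that topological transitivity holds on an open and dense subset of the cocycles that are not cohomologous into a proper subsemigroup with non-empty interior.
We prove this conjecture for every amenable $G$, in the $C^r$ topology for every $r>0$.
This includes all solvable groups and the Euclidean groups $\SE(n)$ with $n$ odd.
We also show that the conjecture fails for $\SL(2,\R)$, where it becomes true once the obstruction is replaced by uniform hyperbolicity.
Our main tool is adapted from Dong's solution of the Group Problem in $\Z^2\rtimes\SL(2,\Z)$.
\end{abstract}

\maketitle

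\section{Introduction}

\subsection*{Transitivity of group extensions}
Group extensions of hyperbolic maps are basic examples of partially hyperbolic dynamics, and they model chaotic systems with a continuous symmetry.
The study of their transitivity goes back to Brin~\cite{Bri75}, who considered compact groups.

Throughout the paper, $f$ is a smooth diffeomorphism of a compact manifold $M$, and $X\subseteq M$ is a \emph{basic set}: an infinite, compact, locally maximal, transitive hyperbolic set.
We fix a connected Lie group $G$ with Lie algebra $\fg$, and a real number $r>0$.
A \emph{cocycle} is a map $\beta\colon X\to G$ that extends to a $C^r$ map near $X$.
As in~\cite{FMT05}, $C^r$ means H\"older when $r<1$ and Lipschitz when $r=1$.
The cocycles close to $\beta$ are those of the form $\exp(\xi)\beta$, with $\xi$ small in $C^r(M,\fg)$.
The \emph{extension} defined by $\beta$ is
\[
f_\beta\colon X\times G\to X\times G,\qquad f_\beta(x,g)=(fx,\beta(x)g).
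\]
We write $f_\beta^n(x,g)=(f^nx,\beta^n(x)g)$ for $n\in\Z$. We call $\beta$
\begin{enumerate}[label=\roman*.]
\item \emph{transitive} if every non-empty open set has a dense forward orbit under $f_\beta$;
\item \emph{stably transitive} if all cocycles close to $\beta$ are transitive;
\item \emph{obstructed} if, for some H\"older map $u\colon X\to G$, the \emph{cohomologous} cocycle $u(fx)^{-1}\beta(x)u(x)$ takes values in a proper subsemigroup of $G$ with non-empty interior.
\end{enumerate}
A proper subsemigroup of $G$ cannot contain the inverse of one of its interior points.
Hence a subsemigroup as in iii.\ is not dense, and obstructed cocycles are not transitive.
Melbourne, Ni\c{t}ic\u{a} and T\"or\"ok conjectured that there is essentially no other obstruction.\footnote{They use maximal subsemigroups with non-empty interior. This is equivalent, by Zorn's lemma.}

\begin{conj}[\cite{MNT05}, see also the survey~\cite{NT15}]\label{conj}
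The stably transitive cocycles are dense among the unobstructed cocycles.
\end{conj}

Field, Melbourne and T\"or\"ok proved this statement for compact groups and for $\R^n$~\cite{FMT05}, extending a result of Ni\c{t}ic\u{a} and Pollicott~\cite{NP05}.
Melbourne and Nicol treated the Euclidean groups $\SE(n)$ for even $n\geq4$~\cite{MN03}, where a typical element generates a relatively compact subgroup.
This property fails for odd $n$, and in particular for the group $\SE(3)$ of rigid motions of space.
For these groups, transitivity was obtained on a residual set~\cite{MNT09}.
Ni\c{t}ic\u{a} and T\"or\"ok proved the conjecture for Heisenberg groups~\cite{NT14}; further special cases are described in~\cite{NT15}.
Every connected Lie group admits transitive cocycles, and perfect groups with an open set of compact elements, such as $\SL(2,\R)$, admit stably transitive ones~\cite{MNT05}.
To our knowledge, the conjecture has remained open for $\SE(3)$, for general solvable groups and for $\SL(2,\R)$.
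Table~\ref{tbl} compares these results with ours.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
$G$ & Earlier work & Conjecture~\ref{conj}\\ \hline\hline
compact, $\R^n$ & open and dense~\cite{FMT05} & true\\ \hline
$\SE(n)$, $n\geq 4$ even & open and dense~\cite{MN03} & true\\ \hline
Heisenberg & open and dense~\cite{NT14} & true\\ \hline
$\SE(n)$, $n\geq 3$ odd & residual~\cite{MNT09} & true$^*$\\ \hline
solvable, amenable & special cases & true$^*$\\ \hline
$\SL(2,\R)$ & some open sets~\cite{MNT05} & false$^*$\\ \hline
\end{tabular}
\medskip
\caption{\label{tbl}Transitive cocycles. Starred entries are proved in this paper.}
\end{table}

\subsection*{Amenable groups and the Group Problem}
Recall that a connected Lie group is \emph{amenable} exactly when its quotient by the solvable radical is compact.
Our main result is the following.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds for every amenable connected Lie group $G$, every basic set $X$ and every $r>0$.
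\end{thm}

No smallness or bunching is assumed of the cocycles.
The hypothesis of amenability cannot be dropped.
Call a cocycle $A$ with values in $\SL(2,\R)$ \emph{uniformly hyperbolic} if there are $c>0$ and $\tau>1$ with $\|A^n(x)\|\geq c\tau^n$ for all $x\in X$ and $n\geq0$.

\begin{thm}\label{thm:sl2}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Over some hyperbolic automorphism of the two-dimensional torus, there is a non-empty open set of $\SL(2,\R)$-cocycles that are neither obstructed nor transitive. Hence Conjecture~\ref{conj} is false in general.
\item Let $G$ be $\SL(2,\R)$ or $\SA(2,\R)=\R^2\rtimes\SL(2,\R)$, and let $X$ be any basic set. A cocycle is a limit of stably transitive cocycles if and only if its linear part is not uniformly hyperbolic.
\end{enumerate}
\end{thm}

Our method also gives stably transitive extensions for every fibre.

\begin{thm}\label{thm:exist}
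For every connected Lie group $G$ and every basic set $X$, the trivial cocycle is a limit of stably transitive cocycles.
\end{thm}

The main idea comes from the algorithmic theory of matrix semigroups.
To decide whether a finitely generated subsemigroup of $\Z^2\rtimes\SL(2,\Z)$ is a group, Dong~\cite{Don25} first reduces to the case where the linear parts form a group.
He then pumps words with trivial linear part, so that their translation parts approach chosen directions.
Once these directions positively span the plane, the translations can be cancelled.
We apply this scheme to each abelian layer of $G$.
Words become orbit segments, and the assumption on the linear parts becomes minimality of the dynamics on the quotient.
Since our segments close up only approximately, every step has an error, and the pumping has to outweigh the cost of correcting it.

We also borrow from several other sources.
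Holonomy loops are due to Brin~\cite{Bri75}, and semigroups of limits of cocycle products were used in~\cite{MNT05}.
The special role of affine actions on the line is suggested by Lawson's description of maximal subsemigroups~\cite{Law87}.
That the deeper layers of a nilpotent group create no new obstruction is known for semigroups~\cite{AV20,BD24}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a constant that may change from line to line.
A subset of a finite-dimensional real vector space \emph{positively spans} it if every non-zero linear form is negative somewhere on the subset.
By compactness, some finite subset then positively spans, and so does any small perturbation of that finite subset.

\subsection*{Hyperbolic sets}
We use the following standard facts~\cite{KH95,Sig70}, where $\lambda\in(0,1)$ and $\delta_0>0$ depend only on $f$ and $X$.
\begin{enumerate}[label=(H\arabic*)]
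\item If $x,y\in X$ and $d(f^jx,f^jy)\leq\delta\leq\delta_0$ for $0\leq j\leq n$, then $d(f^jx,f^jy)\leq C\delta\lambda^{\min(j,n-j)}$.
\item For small $\delta$, every bi-infinite $\delta$-pseudo-orbit in $X$ is $C\delta$-shadowed by a unique orbit in $X$.
\item For any two periodic orbits, the points that are backward asymptotic to the first and forward asymptotic to the second are dense in $X$.
\item Periodic points are dense in $X$, and periodic measures are dense among the invariant probability measures.
\end{enumerate}
We put $\theta=\lambda^{\min(r,1)}$ and $\kappa=\theta^{-1/2}$, so that $\kappa>1$ and $\kappa\theta<1$.
We need two results on abelian cocycles.

\begin{thm}[Ma\~n\'e--Conze--Guivarc'h lemma, see~\cite{Bou11}]\label{thm:mane}
If a H\"older function $\phi\colon X\to\R$ has a non-negative sum over every periodic orbit, then $\phi+u-u\circ f\geq0$ for some H\"older function $u$.
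\end{thm}

\begin{thm}[\cite{FMT05}]\label{thm:fmt}
Let $\Lambda$ be a basic set and $\phi\in C^r(M,\R^m)$. If the sums of $\phi$ over the periodic orbits of $\Lambda$ positively span $\R^m$, then $\phi$ is a $C^r$ limit of cocycles that are stably transitive over $\Lambda$.
\end{thm}

\subsection*{Lie groups}
Fix a right-invariant Riemannian distance $d$ on $G$.
Put $|g|=d(g,e)$ and $B=\{g\mid |g|\leq1\}$.
Then $|gh|\leq|g|+|h|$, $|g^{-1}|=|g|$ and $|hgh^{-1}|\leq\|\Ad h\|\,|g|$.
Let $P_j=g_{j-1}\cdots g_0$ and $P'_j=g'_{j-1}\cdots g'_0$, and let $\eps_j=d(g_j,g'_j)$.
Moving each error $g_j'g_j^{-1}$ to one end of the product gives
\begin{equation}\label{eq:prod}
|P_n^{-1}P'_n|\leq\sum_{j<n}\|\Ad P_{j+1}^{-1}\|\,\eps_j,\qquad
|P'_nP_n^{-1}|\leq\sum_{j<n}\|\Ad (P_nP_{j+1}^{-1})\|\,\eps_j .
\end{equation}

Suppose that $G$ is amenable.
Then so are its closed subgroups and its quotients, and every continuous affine action of $G$ on a non-empty compact convex set has a fixed point.
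Moreover, every irreducible real representation of $G$ is by similarities of some inner product.
Indeed, the image of $\fg$ is reductive, its semisimple part is compact, and its centre acts by real or complex scalars by Schur's lemma.

\subsection*{Affine quotients}
Let $\eta\colon G\to\R^d$ be the surjection given by a basis of the continuous homomorphisms $G\to\R$.
Every character $\chi\colon G\to\R_{>0}$ factors through $\eta$.
If $G$ is amenable, considering the composition factors of the adjoint representation shows that
\begin{equation}\label{eq:spr}
\text{the spectral radius of $\Ad g$ is at most }e^{C\|\eta(g)\|}.
\end{equation}

Let $\Aff$ be the group of increasing affine maps of $\R$.
A continuous homomorphism $\rho\colon G\to\Aff$ has the form $\rho(g)t=\chi(g)t+b(g)$, where $b(gh)=b(g)+\chi(g)b(h)$.
For a fixed character $\chi\neq1$, the possible functions $b$ form a finite-dimensional space, and $\rho$ has a fixed point exactly when $b\in\R(1-\chi)$.
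Otherwise $\rho$ is onto, so $\chi$ is a composition factor of the adjoint representation.
Hence this happens for only finitely many characters $\chi_1,\dots,\chi_s\neq1$.
For each of them, a basis of a complement of $\R(1-\chi_i)$ defines a map $b_i$ from $G$ to a vector space $V_i$.
We obtain a homomorphism
\[
\Psi=(b_1,\dots,b_s,\eta)\colon G\to\Ga=V_0\rtimes\R^d,\qquad V_0=V_1\oplus\dots\oplus V_s,
\]
where $\R^d$ acts on $V_i$ through $\chi_i$.
Every continuous homomorphism $G\to\Aff$ is trivial on $\ker\Psi$.
For $\ell\in V_i^*$ we write
\[
\rho_\ell(g)t=\chi_i(g)t+\ell(b_i(g)).
\]

\begin{lem}\label{lem:psi}
The homomorphism $\Psi$ is onto and its kernel is connected.
\end{lem}
\begin{proof}
The group $\Psi([G,G])$ is an $\R^d$-invariant subspace of $V_0$, hence the sum of its intersections with the $V_i$.
If it is proper, it is annihilated by some non-zero $\ell\in V_i^*$.
Then $\rho_\ell$ has abelian image.
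As $\chi_i\neq1$, it has a fixed point, against the choice of $b_i$.
So $\Psi$ is onto. The kernel is connected because $\Ga$ is simply connected.
\end{proof}

\subsection*{Horseshoes and holonomies}
A \emph{horseshoe} is a basic set $\Lambda\subseteq X$, identified with an irreducible one-step subshift of finite type in such a way that points whose coordinates agree on $[-m,m]$ are at distance at most $C\lambda^m$.
A cocycle $\beta$ is \emph{bunched} on a compact invariant set if, for some $N\geq 1$, we have $\|\Ad\beta^N(x)^{\pm1}\|<\kappa^N$ on this set.
In that case
\begin{equation}\label{eq:bunch}
\|\Ad\beta^n(x)^{\pm1}\|\leq C\kappa^n
\end{equation}
for every orbit segment $x,\dots,f^nx$ that stays near the set, uniformly for cocycles close to $\beta$.

\begin{lem}\label{lem:horse}
Let $K\subseteq X$ consist of finitely many periodic orbits, and of finitely many orbits asymptotic to them in both directions.
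Suppose that for each periodic point $p\in K$, of period $n$, the spectral radii of $\Ad\beta^n(p)^{\pm1}$ are less than $\kappa^n$.
Then $K$ lies in a horseshoe on which $\beta$ is bunched.
\end{lem}\begin{proof}
By (H3), we may assume that $K$ contains a non-periodic orbit from each of its periodic orbits to each of them.
Apart from a bounded number of iterates, an orbit segment in $K$ consists of two stretches close to periodic orbits.
So $\beta$ is bunched on $K$, and it suffices to find a horseshoe containing $K$ in a given neighbourhood of $K$.

This construction is standard (compare~\cite{Ano10}).
The countable compact set $K$ has a partition $\mathcal P$ into clopen sets of diameter less than $\delta_0$.
Take as symbols the atoms of $\bigvee_{|j|\leq m}f^{-j}\mathcal P$, whose diameters tend to zero with $m$ by (H1).
Allow the transition $P\to P'$ if $fP$ meets $P'$.
The resulting subshift is irreducible, and (H2) maps it equivariantly to orbits close to $K$.
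For large $m$ this map is injective, since the shadowing orbit determines the $\mathcal P$-itinerary.
Its image contains $K$ and has local product structure, so it is locally maximal.
The distance estimate is (H1).
\end{proof}

Let $\beta$ be bunched on a horseshoe $\Lambda$.
For $x\in\Lambda$, let $W^s(x)$ (resp.\ $W^u(x)$) be the set of points of $\Lambda$ that have the same coordinates as $x$ at all indices $\geq0$ (resp.\ $\leq0$).
The \emph{holonomies} are
\begin{align*}
H^s(x,y)&=\lim_{n\to\infty}\beta^n(y)^{-1}\beta^n(x), && y\in W^s(x),\\
H^u(x,y)&=\lim_{n\to\infty}\beta^n(f^{-n}y)\,\beta^n(f^{-n}x)^{-1}, && y\in W^u(x).
\end{align*}
By~\eqref{eq:bunch}, consecutive terms differ by a right factor of length at most $C(\kappa\theta)^n$.
So the limits exist and are jointly continuous in $(x,y,\beta)$.
Both holonomies satisfy $H(x,x)=e$ and $H(y,z)H(x,y)=H(x,z)$.
They also satisfy $H(f^nx,f^ny)\beta^n(x)=\beta^n(y)H(x,y)$ whenever both sides are defined.

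\subsection*{Moves}
A \emph{move from $x$} is a pair $(w,n)$ with $w\in W^u(x)$ and $n\geq0$.
Its \emph{end} is $y=f^nw$ and its \emph{value} is $g=\beta^n(w)H^u(x,w)$.
We then say that $(x,h)$ \emph{reaches} $(y,gh)$, for every $h\in G$.
Moves play the role of words in a semigroup.
By the identities above, reachability is a transitive relation on $\Lambda\times G$.
It commutes with right multiplication by $G$.
The ends of the moves from any given point are dense in $\Lambda$, because the subshift is irreducible.

\begin{lem}\label{lem:transport}
For every $\eps>0$ there is $\delta>0$ with the following property.
If a move from $x$ has end $y$ and value $g$, and $d(x,x')<\delta$, then some move from $x'$ has end within $\eps$ of $y$ and value $u'gu$, where $|u|,|u'|<\eps$.
\end{lem}
\begin{proof}
Let $(w,n)$ be the move. Whenever $x'_0=x_0$, let $w'$ be the point of $W^u(x')\cap W^s(w)$.
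The move $(w',n)$ from $x'$ has end $y'=f^nw'$ and value
\begin{equation}\label{eq:transport}
H^s(y,y')\cdot g\cdot H^u(w,x)H^s(w',w)H^u(x',w').
\end{equation}
If $x'$ agrees with $x$ on $[-m,m]$, then $w'$ agrees with $w$, and $y'$ with $y$, on $[-m,\infty)$.
The lemma follows from the uniform continuity of the holonomies.
\end{proof}

A subset of $\Lambda\times G$ is \emph{invariant} if it contains all points reached from it.
By Lemma~\ref{lem:transport}, the closure of an invariant set is invariant.
A \emph{minimal set} is a minimal non-empty closed invariant set.
By Zorn's lemma, a minimal set exists as soon as all points of some non-empty closed invariant set reach a fixed compact set.
We call $\beta$ \emph{minimal} on $\Lambda$ if $\Lambda\times G$ is a minimal set.
Holonomies and values project to the quotient by any closed normal subgroup $N$, so all these notions also apply \emph{modulo $N$}.

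\section{Overview of the proof}\label{sec:overview}

Here we derive Theorem~\ref{thm:main} from three propositions, which are proved in Sections~\ref{sec:irr}--\ref{sec:aff}.
Our first lemma shows that it is enough to control one horseshoe.

\begin{lem}\label{lem:global}
If $\beta$ is bunched and minimal on a horseshoe $\Lambda$, then $\beta$ is transitive over $X$.
\end{lem}
\begin{proof}
Let $x\in\Lambda$. A point reached from $f_\beta^m(x,h)$ lies on the forward orbit of $(w,H^u(x,w)h)$, for some $w$ that agrees with $x$ on $(-\infty,m]$.
Taking $m$ large, we see that $f_\beta$ is transitive on $\Lambda\times G$.

Fix a periodic orbit in $\Lambda$, a point $x\in X$ forward asymptotic to it, a point $x'\in X$ backward asymptotic to it, and $g\in G$.
By (H3), it suffices to find orbit segments from near $x$ to near $x'$ along which the product of $\beta$ is near $g$.
The points $f^mx$ and $f^{-m}x'$ are within $C\lambda^m$ of $\Lambda$.
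So we can choose $y\in\Lambda$ and $n\geq0$ with
\[
d(y,f^mx)\leq C\lambda^m,\qquad d(f^ny,f^{-m}x')\leq C\lambda^m,\qquad d(P,g)\leq 1/m,
\]
where $P=\beta^m(f^{-m}x')\beta^n(y)\beta^m(x)$.
Shadow the concatenation of these three segments by the orbit of a point $z$.
By (H1) and (H2), the resulting errors in the values of $\beta$ satisfy $\eps_j\leq C\theta^m$ throughout, and $\eps_{m+j}\leq C\theta^{m+\min(j,n-j)}$ for $0\leq j\leq n$.
Inequality~\eqref{eq:bunch} holds on all three segments, with a constant that depends on $x$ and $x'$.
Apply the first estimate of~\eqref{eq:prod} to the first half of the product, and the second estimate to the second half.
We obtain $\beta^{2m+n}(z)=u'Pu$ with $|u|,|u'|\leq Cm(\kappa\theta)^m$.
Now let $m\to\infty$.
\end{proof}

Minimality will follow from two conditions. The first excludes subgroups and the second excludes half-spaces.

\begin{defi}
Let $\beta$ be bunched on a horseshoe $\Lambda$.
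We call $\beta$ \emph{irreducible} on $\Lambda$ if, for every closed normal subgroup $N$, the existence of a minimal set modulo $N$ implies that $\beta$ is minimal modulo $N$.
We call $\beta$ \emph{balanced} on $\Lambda$ if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item The sums of $\eta\circ\beta$ over the periodic orbits of $\Lambda$ positively span $\R^d$.
\item For all $1\leq i\leq s$, non-zero $\ell\in V_i^*$ and $R>0$, there are $x\in\Lambda$ and $n\geq0$ with $\rho_\ell(\beta^n(x))R\leq-R$.
\end{enumerate}
\end{defi}

We say that a property holds \emph{stably} if it holds for all nearby cocycles. Bunching always holds stably.

\begin{prop}\label{prop:irr}
Let $G$ be any connected Lie group. If $\beta$ is bunched on a horseshoe $\Lambda$ and satisfies \textup{(B1)}, then $\beta$ is a limit of cocycles that are stably irreducible on $\Lambda$.
\end{prop}

\begin{prop}\label{prop:min}
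Let $G$ be amenable. If $\beta$ is bunched, balanced and irreducible on a horseshoe $\Lambda$, then it is minimal on $\Lambda$.
\end{prop}

Proposition~\ref{prop:min} is the core of the paper, and it is where the pumping takes place.

\begin{prop}\label{prop:bal}
Let $G$ be amenable. Every unobstructed cocycle is a limit of cocycles that are bunched and stably balanced on some horseshoe.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta$ be unobstructed.
By Proposition~\ref{prop:bal}, an arbitrarily small perturbation makes it bunched and stably balanced on a horseshoe $\Lambda$.
By Proposition~\ref{prop:irr}, a smaller perturbation also makes it stably irreducible on $\Lambda$.
All nearby cocycles are then minimal on $\Lambda$ by Proposition~\ref{prop:min}, and transitive by Lemma~\ref{lem:global}.
\end{proof}

\section{Irreducibility}\label{sec:irr}

This section proves Proposition~\ref{prop:irr}.
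We begin with a variant of the classical commutator argument of Zassenhaus; compare~\cite{BG03}.

\begin{lem}\label{lem:zass}
There is $\eps_G>0$ with the following property.
Let $L\leq G$ be a closed subgroup such that $L[G,G]$ is dense.
If $L$ contains elements $g_j$ with $|g_j|<\eps_G$ whose logarithms span $\fg$, then $L=G$.
\end{lem}
\begin{proof}
Choose $\eps_G$ so that $\log$ is a diffeomorphism on the ball of radius $\eps_G$, and so that $\|\ad\log g\|\leq\frac12$ and $|[g,h]|\leq\frac12|h|$ for all $g,h$ in this ball.
Then $\ad\log g$ is a convergent power series in $\Ad g-1$.

Let $L\neq G$ be a counterexample of maximal dimension, with identity component $L^\circ$.
Its Lie algebra is invariant under every $\Ad g_j$, hence under every $\ad\log g_j$, so it is an ideal.
Let $\fh\neq0$ be the Lie algebra of $G/L^\circ$.
We claim that $\fh$ has non-trivial centre.

If all $g_j$ lie in $L^\circ$, they act trivially on $\fh$. So do their logarithms, and $\fh$ is abelian.
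Otherwise, take $g\in L\setminus L^\circ$ with $|g|$ minimal, and let $Y\neq0$ be the image of $\log g$ in $\fh$.
The commutators $[g_j,g]$ are shorter than $g$, so they lie in $L^\circ$.
Hence $\Ad g$ commutes with every $\Ad g_j$ on $\fh$.
Taking logarithms shows that $[Y,\fh]$ is central.
Either this space is non-zero or $Y$ is central, which proves the claim.

Let $Q\leq G$ be the preimage of the connected centre of $G/L^\circ$.
By maximality, $LQ$ is dense in $G$.
Since $[Q,G]\subseteq L^\circ$, all commutators of $LQ$ lie in $L$, and hence $[G,G]\subseteq L$.
Thus $L$ is dense, a contradiction.
\end{proof}

A \emph{loop at $p\in\Lambda$} is a triple $(y,q,y')$ with $y\in W^s(p)$, $y'\in W^u(p)$ and $q\in W^u(y)\cap W^s(y')$.
Its \emph{holonomy} is $H^u(y',p)H^s(q,y')H^u(y,q)H^s(p,y)$.

\begin{lem}\label{lem:irr}
A cocycle that is bunched on $\Lambda$ is irreducible if it satisfies the following conditions.
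\begin{enumerate}[label=\textup{(I\arabic*)}]
\item Some loops at one point $p$ have holonomies $g_j$ with $|g_j|<\eps_G$ whose logarithms span $\fg$.
\item The induced extension with fibre $G/\overline{[G,G]}$ is transitive over $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z\subseteq\Lambda\times G/N$ be a minimal set, with fibres $Z_x$.
By definition, $Z$ is preserved by $f_\beta$ and by $H^u$. We show that it is preserved by $H^s$.

Let $(x,h),(x',h')\in Z$ with $x'\in W^s(x)$.
For each $j$, the points reached from $f_\beta^j(x,h)$ are dense in $Z$.
So there are moves $(w_j,n_j)$ from $x$, with $w_j\to x$ and $n_j\to\infty$, whose ends tend to $x$ and whose values tend to $e$ in $G/N$.
By~\eqref{eq:transport}, the corresponding moves from $x'$ have ends tending to $x$ and values tending to $H^s(x',x)$.
Therefore $H^s(x',x)Z_{x'}\subseteq Z_x$ whenever $Z_x\neq\emptyset$.
The projection of $Z$ to $\Lambda$ is dense and is a union of sets $W^u(\cdot)$, so it meets every $W^s(x)$ in a dense subset.
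As $Z$ is closed and $H^s$ is continuous, it follows that no fibre is empty.

Every right translate of $Z$ is a minimal set, so it is equal to $Z$ or disjoint from it.
Let $L=\{h\in G\mid Zh=Z\}$, a closed subgroup containing $N$.
Then each fibre $Z_x$ is a single coset $c(x)\in G/L$.
The map $c$ is continuous, since it is equivariant under both holonomies.
After translating $Z$, we may assume $c(p)=L$. Then $L$ contains the holonomy of every loop at $p$.

Put $L'=\overline{L[G,G]}$.
The function $(x,g)\mapsto c(x)^{-1}g\in G/L'$ is continuous, invariant under $f_\beta$, and defined modulo $\overline{[G,G]}$.
By (I2) it is constant, so $L'=G$.
Lemma~\ref{lem:zass} now gives $L=G$, that is, $Z=\Lambda\times G/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
Conditions (B1) and (I1) are open. We first arrange (I1), and then arrange (I2) stably.

Take a periodic point $p\in\Lambda$, and a point $z\neq p$ of $\Lambda$ that differs from $p$ in finitely many coordinates.
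For a large multiple $n$ of the period, there is a loop $(f^nz,q_n,f^{-n}z)$ at $p$, and its holonomy tends to $e$ as $n\to\infty$.
Fix $\dim G$ large values of $n$.
The points $p$, $z$ and $q_n$ lie on distinct orbits, as one sees from the diameters of the sets of coordinates where they differ from $p$.
Each $q_n$ is non-periodic and isolated in the union of these orbits.
A small smooth perturbation therefore replaces each $\beta(q_n)$ by $\beta(q_n)u_n$, for arbitrary $u_n$ close to $e$, without changing $\beta$ elsewhere on these orbits.
Among the holonomies of our loops' sides, this only multiplies $H^s(q_n,f^{-n}z)$ on the right by $u_n$.
So the holonomies of the loops vary independently in open sets, and we can achieve (I1).

Write $G/\overline{[G,G]}=(\R/\Z)^m\times\R^d$.
As $\Lambda$ is totally disconnected, the induced cocycle lifts near $\Lambda$ to a $C^r$ function $\phi$ with values in $\R^m\times\R^d$.
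We may add any locally constant $\Z^m$-valued function to this lift.
Choose finitely many periodic orbits witnessing (B1), and $2m$ further periodic orbits.
Add the vectors $\pm Te_1,\dots,\pm Te_m$ near one point of each of the latter, where $T$ is a large integer.
A unit linear form that is non-negative on these $2m$ sums has $\R^m$-component of norm at most $C/T$, so it is negative on the sum over one of the witnesses.
Hence Theorem~\ref{thm:fmt} applies to $\phi$.
Replacing $\beta$ by $\exp(\xi)\beta$ adds to $\phi$ the image of $\xi$ under a linear surjection $\fg\to\R^{m+d}$.
So (I2) holds stably after an arbitrarily small perturbation, and Lemma~\ref{lem:irr} concludes the proof.
\end{proof}

\section{Pumping}\label{sec:pump}

This section proves Proposition~\ref{prop:min}.
Let $\beta$ be bunched on $\Lambda$.
Until the last subsection, $V$ is a closed normal subgroup of $G$ isomorphic to a Euclidean space, and \emph{$\beta$ is minimal modulo $V$}.
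We write the product within $V$ additively, and put $h\cdot v=hvh^{-1}$.

\subsection{Cancelling translations}
Minimality modulo $V$ lets us correct a bounded error at the cost of a bounded translation.

\begin{lem}\label{lem:steer}
Let $K\subseteq G$ be compact and let $O\subseteq\Lambda\times G$ be open and non-empty.
There is $R$ such that every point of $\Lambda\times K$ reaches $Ov$ for some $v\in V$ with $\|v\|\leq R$.
\end{lem}
\begin{proof}
Every point reaches $Ov$ for some $v$.
By Lemma~\ref{lem:transport}, the same $v$ works for all nearby points. We conclude by compactness.
\end{proof}

Call a form $\ell\in V^*$ \emph{descending} if there is $R$ such that every point of $\Lambda\times B$ reaches $\Lambda\times Bv$ for some $v\in V$ with $\ell(v)\leq-1$ and $\|v\|\leq R$.

\begin{lem}\label{lem:descent}
If every non-zero form is descending, then there is a minimal set.
\end{lem}
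\begin{proof}
By compactness of the unit sphere, there is $R$ such that for every unit vector $\nu\in V$, every point of $\Lambda\times B$ reaches some $\Lambda\times Bv$ with $\langle\nu,v\rangle\leq-\frac12$ and $\|v\|\leq R$.
Any point of $\Lambda\times G$ reaches some $\Lambda\times Bv_0$.
If $\|v_0\|\geq R^2+1$, take $\nu=v_0/\|v_0\|$. We then reach $\Lambda\times B(v+v_0)$, where
\[
\|v+v_0\|^2\leq\|v_0\|^2-\|v_0\|+R^2\leq\|v_0\|^2-1 .
\]
After finitely many such steps, we reach a fixed compact set.
\end{proof}

A \emph{return sequence} is a sequence $v_j\in V$ such that $k_jv_j$ is the value of a move, for some bounded sequence $k_j\in G$.
Let $\mD$ be the set of limits of $v_j/\|v_j\|$ over all return sequences with $\|v_j\|\to\infty$.
The next lemma says that these directions can be turned by any element of $G$, and then used from any starting point.

\begin{lem}\label{lem:pump}
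Let $\ell\in V^*$.
\begin{enumerate}[label=(\roman*)]
\item If $\sup_{h\in\Omega}\ell(h^{-1}\cdot v_j)\to-\infty$ for some return sequence and some non-empty open $\Omega\subseteq G$, then $\ell$ is descending.
\item The form $\ell$ is descending if and only if it is negative somewhere on $G\cdot\mD$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Let $k_jv_j$ be the value of a move from $x_j$. We may assume that $x_j\to x_\infty$.
Choose $h_0$ and $\eps\leq1$ so that $\Omega$ contains the ball of radius $2\eps$ about $h_0$, and let $\delta$ be given by Lemma~\ref{lem:transport}.
Starting from any point of $\Lambda\times B$, we make three moves.

First, by Lemma~\ref{lem:steer}, we reach a point $(x',h'v')$ with $d(x',x_\infty)<\delta/2$, $d(h',h_0)<\eps$ and $\|v'\|\leq R_1$.
Second, for large $j$, Lemma~\ref{lem:transport} gives a move from $x'$ with value $u'k_jv_ju$, where $|u|,|u'|<\eps$.
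With $h=uh'\in\Omega$, the fibre coordinate becomes
\[
u'k_jv_jhv'=(u'k_jh)\,(h^{-1}\cdot v_j+v').
\]
The factor $u'k_jh$ lies in a compact set independent of $j$.
So, third, Lemma~\ref{lem:steer} takes us to $\Lambda\times Bv$, where $v=v''+h^{-1}\cdot v_j+v'$ and $\|v''\|\leq R_2$.
The constants $R_1$ and $R_2$ depend neither on $j$ nor on the starting point.
Hence one large value of $j$ gives $\ell(v)\leq-1$, with $v$ bounded, for all starting points.

(ii). If $\ell(h_0^{-1}\cdot\nu)<0$ for some $\nu\in\mD$, apply (i) to a small neighbourhood of $h_0$.
Conversely, let $\ell$ be descending.
Starting from a point $(x,e)$ and applying the definition $j$ times, we obtain a return sequence with $\ell(v_j)\leq-j$ and $\|v_j\|\leq jR$.
The form $\ell$ is negative on each of its limit directions.
\end{proof}

\begin{lem}\label{lem:nocone}
If $G\cdot v$ positively spans $V$ for every non-zero $v\in V$, then there is a minimal set.
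\end{lem}
\begin{proof}
If $\mD\neq\emptyset$, apply Lemmas~\ref{lem:pump} and~\ref{lem:descent}.
If $\mD=\emptyset$, then the values of moves that lie in $BV$ form a bounded set.
Let $Z$ be the closure of the set reached from a point $(x,e)$.
It meets the open set $\Lambda\times(\operatorname{int}B)V$ in a relatively compact set, and every point of $Z$ reaches this set.
\end{proof}

\subsection{Invariant half-spaces}
It remains to treat actions that preserve a half-space of $V$.
For this we follow long paths in $G/V$ and keep track of the cost.
A \emph{chain} is a sequence $g_0,\dots,g_n\in G$ with $d(g_j,g_{j+1})\leq1$.
Its \emph{weight} with respect to a character $\chi$ is $\sum_{j=1}^n\chi(g_j)^{-1}$.

\begin{lem}\label{lem:track}
Let $\ell\in V^*$ satisfy $\ell(h\cdot v)=\chi(h)\ell(v)$ for all $h$ and $v$.
There is $C$ such that, for every chain $g_0,\dots,g_n$ of weight $W$, every point $(x,g_0)$ reaches $\Lambda\times Bg_nv$ for some $v\in V$ with $|\ell(v)|\leq CW$.
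\end{lem}
\begin{proof}
Suppose we have reached the fibre coordinate $kg_jv=(kg_jg_{j+1}^{-1})g_{j+1}v$, with $k\in B$.
Apply Lemma~\ref{lem:steer} with $K=B^2$ and $O=\Lambda\times\operatorname{int}B$.
We reach the coordinate $k'v'g_{j+1}v=k'g_{j+1}(g_{j+1}^{-1}\cdot v'+v)$, with $k'\in B$ and $\|v'\|\leq R$.
This step changes $\ell(v)$ by at most $R\|\ell\|\chi(g_{j+1})^{-1}$.
\end{proof}

\begin{lem}\label{lem:line}
Let $G$ be amenable and $\dim V=1$.
If every continuous homomorphism $G\to\Aff$ is trivial on $V$, then there is a minimal set.
\end{lem}
\begin{proof}
Identify $V$ with $\R$, and write $h\cdot v=\chi(h)v$.
Let $d_\chi$ be the distance obtained by multiplying the length element of $d$ by $\chi^{-1}$.
Then $d_\chi(gh,g'h)=\chi(h)^{-1}d_\chi(g,g')$. In particular, $V$ acts on the right by isometries.
We claim that
\begin{equation}\label{eq:dist}
\inf_{v\neq0}\,d_\chi(e,v)/\|v\|=0 .
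\end{equation}

Suppose that the infimum is $c>0$.
Let $\mathcal F$ be the set of functions $F\colon G\to\R$ that are $c^{-1}$-Lipschitz for $d_\chi$ and satisfy $F(e)=0$ and $F(gv)=F(g)+v$.
It contains the function $g\mapsto\inf_{v\in V}\bigl(v+c^{-1}d_\chi(v,g)\bigr)$.
It is convex, and it is compact for locally uniform convergence.
The group $G$ acts continuously and affinely on $\mathcal F$ by
\[
(hF)(g)=\chi(h)\bigl(F(gh)-F(h)\bigr).
\]
By amenability there is a fixed point $F$.
Then $b=\chi F$ satisfies $b(gh)=b(g)+\chi(g)b(h)$ and $b(v)=v$.
It defines a homomorphism $G\to\Aff$ that is non-trivial on $V$. This contradiction proves~\eqref{eq:dist}.

The function $v\mapsto d_\chi(e,v)$ is even and subadditive.
So the ratio in~\eqref{eq:dist} tends to zero along a sequence $v_j\to+\infty$, and also along $-v_j$.
Cut an almost shortest path from $e$ to $\pm v_j$ into pieces of $d$-length one, except for the last piece.
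On each piece $\chi$ varies by a bounded factor, and $\chi(v_j)=1$.
We obtain a chain of weight at most $C(d_\chi(e,v_j)+1)=o(v_j)$.
Lemma~\ref{lem:track} now gives return sequences of the form $\pm v_j+o(v_j)$.
Hence $\mD=\{-1,1\}$, and Lemmas~\ref{lem:pump} and~\ref{lem:descent} apply.
\end{proof}

\begin{lem}\label{lem:base}
Let $G=\Ga$ and $V=V_0$. If \textup{(B2)} holds, then there is a minimal set.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pump}(ii), the forms that are not descending make up a closed $G$-invariant cone.
Suppose that it contains a non-zero form.
Apply to this form the powers of an element of $\R^d$ on which the $\chi_i$ are pairwise distinct, rescale, and take the limit.
This gives a non-zero form $\ell$ in the cone that belongs to a single $V_i^*$.
Put $\chi=\chi_i$.

Any $q\in\R^d$ can be joined to $e$ by a chain of weight at most $C(1+\chi(q)^{-1})$, with $C$ independent of $q$.
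Indeed, fix $q_0\in B\cap\R^d$ with $\chi(q_0)>1$.
Go through $q,qq_0,\dots,qq_0^J$, then follow the translate by $q_0^J$ of a fixed chain from $q$ to $e$, and finally go through $q_0^J,\dots,q_0,e$.
The first and last parts contribute geometric series, and the weight of the middle part tends to zero as $J\to\infty$.

By (B2), for every $R$ there is a move with value $qv$, where $q\in\R^d$, $v\in V$ and $\chi(q)(R+\ell(v))\leq-R$.
Follow it by the move that Lemma~\ref{lem:track} provides for the chain above.
The total value lies in $B(v'+v)$, where
\[
\ell(v'+v)\leq(C-R)(1+\chi(q)^{-1}).
\]
So $\ell$ tends to $-\infty$ along a return sequence.
Since $\ell(h^{-1}\cdot v)=\chi(h)^{-1}\ell(v)$, Lemma~\ref{lem:pump}(i) shows that $\ell$ is descending, a contradiction.
Hence all non-zero forms are descending, and Lemma~\ref{lem:descent} applies.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Proposition~\ref{prop:min}]
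The cocycle is minimal modulo $G$. We show that it is minimal modulo successively smaller closed normal subgroups.
By irreducibility, it suffices to find a minimal set at each step.

For the quotient $\R^d$, take $V=\R^d$.
By (B1), every non-zero form tends to $-\infty$ along the multiples of some periodic sum.
So Lemmas~\ref{lem:pump}(i) and~\ref{lem:descent} apply.
Next, Lemma~\ref{lem:base} shows that $\beta$ is minimal modulo $N_0=\ker\Psi$.

By Lemma~\ref{lem:psi}, $N_0$ is connected.
Take a sequence $N_0\supsetneq N_1\supsetneq\dots\supsetneq N_m=\{e\}$ of closed connected normal subgroups of $G$, with $m$ maximal.
Suppose that $\beta$ is minimal modulo $N_j$.
The group $V=N_j/N_{j+1}$ is a minimal non-trivial closed connected normal subgroup of $G/N_{j+1}$.
Considering its radical, we see that it is semisimple or solvable.
In the first case it is compact, by amenability.
In the second case $\overline{[V,V]}\neq V$, so $V$ is abelian.
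Its maximal torus is characteristic, so $V$ is a torus or a vector group, and in the latter case $G$ acts on it irreducibly.
This leaves three cases.

\textbf{Case 1. $V$ is compact.}
Every point reaches the compact set $\Lambda\times BV$, so there is a minimal set.

\textbf{Case 2. $V$ is a vector group of dimension at least two.}
The group $G$ acts on $V$ by similarities.
The closure of their orthogonal parts is a compact group acting irreducibly.
Each of its non-zero orbits spans $V$ and has average zero, so it positively spans $V$.
Lemma~\ref{lem:nocone} applies.

\textbf{Case 3. $V$ is a line.}
Every continuous homomorphism $G\to\Aff$ is trivial on $N_0\supseteq N_j$, so Lemma~\ref{lem:line} applies.

In all cases $\beta$ is minimal modulo $N_{j+1}$, which completes the induction.
\end{proof}

\section{Affine obstructions}\label{sec:aff}

This section proves Proposition~\ref{prop:bal}. Let $G$ be amenable and let $\beta$ be unobstructed.

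The periodic sums of $\eta\circ\beta$ over $X$ positively span $\R^d$.
Otherwise, Theorem~\ref{thm:mane} applies to $\psi\circ\beta$ for some non-zero homomorphism $\psi\colon G\to\R$.
Lifting the function $u$ along a one-parameter subgroup, we would find that $\beta$ is cohomologous into $\{\psi\geq0\}$.

By (H4), the periodic \emph{averages} of $\eta\circ\beta$ are therefore dense in a neighbourhood of zero.
Fix a non-empty finite family $\mathcal O$ of periodic orbits whose averages positively span $\R^d$.
By~\eqref{eq:spr}, we can take these averages so small that the spectral condition of Lemma~\ref{lem:horse} holds.

Fix $i\in\{1,\dots,s\}$ and put $a=\chi_i\circ\beta$ and $a^j=\chi_i\circ\beta^j$.
As $\chi_i\neq1$, there are orbits $o_-,o_+\in\mathcal O$ over which the product of $a$ is respectively less than one and greater than one.
Let $\mH_i$ be the set of points that are backward asymptotic to $o_-$ and forward asymptotic to $o_+$.
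By (H3), it consists of infinitely many orbits.
For $z\in\mH_i$, the numbers $1/a^j(z)$ decay exponentially as $|j|\to\infty$, so we can define
\[
\Delta_i(z)=\sum_{j\in\Z}\frac{b_i(\beta(f^jz))}{a^{j+1}(z)}\in V_i .
\]
Our aim is to make these vectors positively span $V_i$.

Let $\mM_i$ be the compact convex set of probability measures $\mu$ on $X$ such that
\begin{equation}\label{eq:conf}
\int(ac-c\circ f)\,d\mu=0
\end{equation}
for all continuous functions $c$, and hence for all bounded Borel functions $c$.
For each $z\in\mH_i$, it contains the normalisation of $\sum_j a^{j+1}(z)^{-1}\delta_{f^jz}$.
Put $Q_i=\{\int b_i\circ\beta\,d\mu\mid\mu\in\mM_i\}$.

\begin{lem}\label{lem:margin}
After an arbitrarily small perturbation of $\beta$ that does not change $\eta\circ\beta$, the origin is an interior point of every $Q_i$.
\end{lem}
\begin{proof}
We first show that $0\in Q_i$.
Otherwise there is a non-zero $\ell\in V_i^*$ such that $b=\ell\circ b_i\circ\beta$ has positive integral for every $\mu\in\mM_i$.
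Consider the affine subspace $\{b+ac-c\circ f\mid c\in C(X)\}$ of $C(X)$.
If it missed the open cone of positive functions, the Hahn--Banach theorem would give $\mu\in\mM_i$ with $\int b\,d\mu\leq0$.
So $b+ac>c\circ f$ for some $c$, which we may take to be smooth.
Let $\gamma$ be a one-parameter subgroup such that $\rho_\ell(\gamma(t))$ is the translation by $t$.
Then $\gamma(c(fx))^{-1}\beta(x)\gamma(c(x))$ lies in the semigroup $\{g\mid\rho_\ell(g)0\geq0\}$ for all $x$.
This is impossible, since $\beta$ is unobstructed.

By Lemma~\ref{lem:psi}, a small perturbation of $\beta$ adds any small smooth function $\xi\colon M\to V_i$ to $b_i\circ\beta$, and keeps the other components of $\Psi\circ\beta$ fixed.
It does not change $\mM_i$.
Choose $\dim V_i+1$ measures in $\mM_i$ carried by distinct orbits.
They are linearly independent, so an arbitrarily small $\xi$ makes the corresponding points of $Q_i$ affinely independent.
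The convex set $Q_i$ then has dense interior, and it still contains a point close to zero.
Adding a small constant to $\xi$ moves an interior point to zero.
We do this for each $i$.
\end{proof}

\begin{lem}\label{lem:cross}
If the origin is an interior point of $Q_i$, then $\{\Delta_i(z)\mid z\in\mH_i\}$ positively spans $V_i$.
\end{lem}
\begin{proof}
Let $\ell\in V_i^*$ be non-zero and put $b=\ell\circ b_i\circ\beta$.
Choose $\mu\in\mM_i$ and $\eps>0$ with $\int(b+\eps)\,d\mu<0$.
Consider the $\Aff$-valued cocycle $\sigma(x)t=a(x)t+b(x)+\eps$.

We claim that for every $R>0$ there are $x\in X$ and $n\geq0$ with $\sigma^n(x)R\leq-R$.
Otherwise $c(x)=\inf_{n\geq0}\sigma^n(f^{-n}x)R$ is a Borel function with values in $[-R,R]$, and $c\circ f\leq ac+b+\eps$.
Integrating against $\mu$ contradicts~\eqref{eq:conf}.
The inequality $\sigma^n(x)R\leq-R$ can be rewritten as
\begin{equation}\label{eq:cross}
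\sum_{j=0}^{n-1}\frac{b(f^jx)+\eps}{a^{j+1}(x)}\leq-R\Bigl(1+\frac1{a^n(x)}\Bigr).
\end{equation}

Let $\delta>0$. By transitivity and compactness, there is a $\delta$-pseudo-orbit that follows $o_-$, then $x,\dots,f^nx$, and then $o_+$, with two transitions whose lengths are bounded in terms of $\delta$ alone.
Let $z\in\mH_i$ be its shadow, indexed so that $z$ is close to $x$.
By (H1), as $\delta\to0$ the ratios $a^j(z)/a^j(x)$ for $0\leq j\leq n$ tend to one, uniformly in $x$ and $n$.
So we can fix $\delta$, independently of $R$, such that
\[
\frac{b(f^jz)}{a^{j+1}(z)}\leq\frac{b(f^jx)+\eps}{a^{j+1}(x)}\qquad(0\leq j<n).
\]
In the series for $\ell(\Delta_i(z))$, the terms with $j<0$ sum to at most $C$, and those with $j\geq n$ sum to at most $C/a^n(x)$.
Here $C$ depends on $\delta$ but not on $R$.
For $R>C$, inequality~\eqref{eq:cross} gives $\ell(\Delta_i(z))<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bal}]
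Perturb $\beta$ as in Lemma~\ref{lem:margin}. The family $\mathcal O$ keeps its properties, as they were deduced from $\eta\circ\beta$ alone.
For each $i$, Lemma~\ref{lem:cross} gives finitely many points $z\in\mH_i$ such that the vectors $\Delta_i(z)$ positively span $V_i$.
By Lemma~\ref{lem:horse}, these points and the orbits of $\mathcal O$ lie in a horseshoe $\Lambda$ on which $\beta$ is bunched.

Condition (B1) holds by the choice of $\mathcal O$.
For (B2), let $\ell\in V_i^*$ be non-zero, and take one of our points $z$ with $\ell(\Delta_i(z))<0$.
For every $R$, as $n\to\infty$,
\[
\rho_\ell\bigl(\beta^{2n}(f^{-n}z)\bigr)R=a^n(z)\Bigl(\frac{R}{a^{-n}(z)}+\sum_{j=-n}^{n-1}\frac{\ell(b_i(\beta(f^jz)))}{a^{j+1}(z)}\Bigr)\longrightarrow-\infty .
\]
The finitely many periodic sums and vectors $\Delta_i(z)$ depend continuously on $\beta$.
So both conditions hold stably.
\end{proof}

\section{Extensions and obstacles beyond amenable groups}\label{sec:ext}

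In this last section we prove Theorems~\ref{thm:sl2} and~\ref{thm:exist}, and explain what remains open.
Let $R_t\in\SL(2,\R)$ be the rotation by the angle $t$.
Uniform hyperbolicity is an open condition, and it is equivalent to the existence of a continuous invariant splitting $E^u\oplus E^s$ into an expanded and a contracted line field (see~\cite{Yoc04}).
The splitting depends continuously on the cocycle.
A cocycle with uniformly hyperbolic linear part is not transitive, because a bounded open set meets only finitely many of its iterates.

\begin{proof}[Proof of Theorem~\ref{thm:sl2}(i)]
On $X=\R^2/\Z^2$, let
\[
f(x_1,x_2)=(5x_1+2x_2,\,2x_1+x_2),\qquad
\beta_0(x)=R_{\pi(5x_1+2x_2)}\begin{pmatrix}2&0\\0&1/2\end{pmatrix}R_{-\pi x_1}.
\]
The cocycle $\beta_0$ is well defined and uniformly hyperbolic.
Its unstable bundle is spanned by $R_{\pi x_1}e_1$, so it is non-orientable.
Nearby cocycles have the same two properties, and in particular they are not transitive.

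Let $\beta$ be cohomologous to one of them, even by a merely continuous map.
Then $\beta$ also has these two properties, so the map $E^u$ from $X$ to the projective line is onto.
Suppose that $\beta$ takes values in a semigroup $T$ with an interior point $g$. We show that $T=\SL(2,\R)$.

Fix $x$, and choose $y$ with $gE^u(y)=E^s(x)$.
Take $x_j\to x$ and $n_j\to\infty$ with $f^{n_j}x_j\to y$, and put $P_j=\beta^{n_j}(x_j)\in T$.
Along a subsequence, $P_j/\|P_j\|$ tends to a matrix $\Pi$ with kernel $E^s(x)$ and image $E^u(y)$.
Then $g\Pi$ is non-zero and nilpotent, so $\tr(R_tg\Pi)$ is a non-zero multiple of $\sin t$.
Hence, for large $j$, there is $t$ with $\tr(R_tgP_j)=0$ and with $R_tg$ in the interior of $T$.
The matrix $R_tgP_j$ is an interior point of $T$ of order four.
So $T$ contains a neighbourhood of the identity, and it is the whole group.
\end{proof}

For the positive results, we use a criterion that is valid in every connected Lie group.

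\begin{lem}\label{lem:ball}
Let $\beta$ be bunched on a horseshoe $\Lambda$, and let $\varrho>0$.
Suppose that for all $x\in\Lambda$ and all $k\in G$ with $|k|=\varrho$, some move from $x$ has a value $g$ with $|gk|<\varrho$.
Then every cocycle close to $\beta$ has a minimal set.
\end{lem}
\begin{proof}
For a fixed move, the value~\eqref{eq:transport} is continuous in $x'$ and $\beta$.
By compactness, there is $c>0$ such that the hypothesis holds with $|gk|\leq\varrho-c$ for all nearby cocycles.
If $|h|\geq\varrho$, a shortest geodesic gives $h=kh'$ with $|k|=\varrho$ and $|h'|=|h|-\varrho$.
Then $|gh|\leq|h|-c$. So every point reaches $\Lambda\times\{|h|\leq\varrho\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $Y_1,\dots,Y_m$ consist of an orthonormal basis of $\fg$ and its negatives.
Take a horseshoe $\Lambda$ and distinct periodic orbits $o_1,\dots,o_m$ in it.
Let $\xi\colon M\to\fg$ be smooth and equal to $Y_j$ near $o_j$.
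For small $t>0$, the cocycle $\exp(t\xi)$ is bunched, satisfies (B1), and has holonomies of length $O(t)$.
From any point, consider a move of length $n$ that joins $o_j$ in bounded time.
The logarithm of its value is $t(nY_j+O(1))+O_n(t^2)$.

Let $\varrho$ be less than the injectivity radius of $G$.
For $|k|=\varrho$ we have $|\exp(Y)k|=\varrho+\ell_k(Y)+O(\|Y\|^2)$, where $\ell_k$ is a unit linear form.
Some $j$ satisfies $\ell_k(Y_j)\leq-(\dim G)^{-1/2}$.
So Lemma~\ref{lem:ball} applies if we first take $n$ large and then $t$ small.
Proposition~\ref{prop:irr} and Lemma~\ref{lem:global} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl2}(ii)]
We have already seen that the condition is necessary.
Suppose that the linear part $A$ of $\beta$ is not uniformly hyperbolic.

\textbf{Step 1. An elliptic periodic orbit.}
We adapt Avila's rotation argument from~\cite{Yoc04}.
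Suppose that, for some $\eps>0$, all periodic products of the cocycles $R_tA$ with $|t|\leq2\eps$ have $|\tr|>2$.
For a periodic point $x$, let $u_t(x),s_t(x)\in\R/\pi\Z$ be the attracting and repelling directions of this product.
The projective return map increases with $t$, so $u_t(x)$ increases and $s_t(x)$ decreases.
They never meet, so $u_t(x)$ travels a total angle less than $\pi$.
The relation $u_t(fx)=A(x)u_t(x)+t$ shows that its speed is at least one.
Hence the arc $I(x)=\{u_t(x)\mid|t|\leq\eps\}$ has length between $2\eps$ and $\pi-2\eps$.
Moreover, $A(x)I(x)$ is the arc $I(fx)$ shortened by $\eps$ at both ends.

These maps therefore contract the Hilbert metrics of the arcs by a uniform factor, and the length of $A^n(x)I(x)$ decays exponentially, uniformly in $x$.
This length is at least $2\eps\|A^n(x)\|^{-2}$.
By (H4), $A$ is uniformly hyperbolic, a contradiction.
So after a small perturbation, the product $A_p$ at some periodic point $p$ has $|\tr A_p|\leq2$.
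After a further perturbation near $p$, it generates a dense subgroup of a conjugate $K_0$ of $\mathsf{SO}(2)$.

\textbf{Step 2. Minimality of the linear part.}
By Lemma~\ref{lem:horse}, $\beta$ is bunched on a horseshoe $\Lambda$ containing $p$.
In this step we work in $\SL(2,\R)$.
Choose $z\in W^u(p)\setminus\{p\}$ and a multiple $m$ of the period with $f^mz\in W^s(p)$.
After a perturbation near $z$, the element $h=H^s(f^mz,p)A^m(z)H^u(p,z)$ is not in $K_0$.

Let $T$ be the set of $g$ such that $(p,g)$ is a limit of points reached from $(p,e)$.
This is a closed semigroup containing $K_0$.
It contains $h$, as we see by following the orbit of $z$ for $j$ further periods, with $j\to\infty$ and $A_p^j\to e$.
By the Cartan decomposition, $g^{-1}\in K_0gK_0$ for every $g\in\SL(2,\R)$, so $T$ is a group.
Since $K_0$ is a maximal closed subgroup, $T=\SL(2,\R)$.

Every point reaches a point over $W^s(p)$, whose forward orbit is bounded.
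So every non-empty closed invariant set meets the fibre over $p$.
It then contains this fibre, and hence everything. Thus $A$ is minimal on $\Lambda$.

\textbf{Step 3. Stability.}
By Lemma~\ref{lem:ball}, the linear parts of all nearby cocycles have minimal sets.
Condition (B1) is vacuous, as $d=0$. So by Proposition~\ref{prop:irr} we may assume that $\beta$ is stably irreducible.
The linear part is then stably minimal.
If $G=\SA(2,\R)$, Lemma~\ref{lem:nocone} with $V=\R^2$ and irreducibility show that $\beta$ is stably minimal too.
We conclude by Lemma~\ref{lem:global}.
\end{proof}

The counterexample in Theorem~\ref{thm:sl2}(i) relies on a non-trivial line bundle over $X$.
It leaves open whether Conjecture~\ref{conj} holds for all $G$ when $X$ is totally disconnected.
For a general base and $G=\SL(n,\R)$, Theorem~\ref{thm:sl2}(ii) suggests that the right obstruction is the existence of a dominated splitting.
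We do not prove this for $n\geq3$.
Proposition~\ref{prop:irr} and Lemmas~\ref{lem:global} and~\ref{lem:ball} hold in every connected Lie group, but they all need a horseshoe on which the cocycle is bunched.
The first missing step is to create such a horseshoe by a $C^r$-small perturbation, in the absence of the monotonicity used in Step~1.

\end{document}
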